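\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newcounter{intro}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{coro}[intro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\def\R{\mathbb R}\def\C{\mathbb C}\def\bS{\mathbb S}
\def\ba{\mathbf a}\def\fq{\mathfrak q}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cQ{\mathcal Q}\def\cX{\mathcal X}

\begin{document}
\title[Stable surfaces of constant anisotropic mean curvature]{Complete stable surfaces with non-zero constant anisotropic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

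\begin{abstract}
We show that the anisotropic version of do Carmo's question has a negative answer in every dimension. There is a smooth, even, elliptic integrand on $\R^3$ that admits a complete, non-compact, strongly stable immersed surface whose anisotropic mean curvature is a non-zero constant. The surface has bounded curvature, and such surfaces exist for an open set of integrands.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
M.~do Carmo asked whether a complete non-compact stable hypersurface of constant mean curvature in $\R^{m+1}$ has to be minimal (\cite{doCarmo}). This is true for $m=2$ (\cite{daSilveira,LopezRos}), for $m=3,4$ (\cite{Cheng,ENR}) and for $m=5$ (\cite{CHL}). Recent preprints prove it for $m\le 11$ (\cite{Eleven}) and for properly embedded hypersurfaces of any dimension (\cite{Niu}).

The same question arises when the area is replaced by an energy that depends on the normal direction, as for a crystalline interface. The results known in this setting point to the same rigidity. B.~Palmer has shown that closed equilibria which are stable under a volume constraint are Wulff shapes (\cite{Palmer}). M.~Koiso and B.~Palmer proved that complete non-compact stable surfaces are planes when the energy is suitably close to the area (see the introduction of \cite{GMT}). J.A.~G\'alvez, P.~Mira and M.P.~Tassi proved that complete multigraphs of constant anisotropic mean curvature, which are stable, are planes for \emph{every} elliptic energy (\cite{GMT}). We show that stability alone is not enough, already for surfaces in $\R^3$.

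\subsection{}
We fix some terminology. An \emph{elliptic integrand} on $\R^{m+1}$ is a smooth positive function $\Phi$ on $\R^{m+1}\setminus\{0\}$, homogeneous of degree one, such that
$$A=A_\Phi(\nu):=D^2\Phi(\nu)|_{\nu^\perp}$$
is positive definite for every unit vector $\nu$. The energy of an immersed hypersurface with unit normal $\nu$ and shape operator $S=d\nu$ is $\int\Phi(\nu)\,d\mu$, and its anisotropic mean curvature is
$$H_\Phi=\tr(AS).$$
The critical points under a volume constraint are the hypersurfaces on which $H_\Phi$ is constant. Their second variation is (\cite{KP})
\begin{equation}\label{Q}
\cQ(\varphi)=\int\left[A(\nabla\varphi,\nabla\varphi)-\tr(AS^2)\,\varphi^2\right]d\mu ,
\end{equation}
and the associated operator is the linearization of $H_\Phi$. We say that the hypersurface is \emph{stable} if $\cQ(\varphi)\ge0$ for all compactly supported $\varphi$. This is the strong notion, as we do not require $\int\varphi\,d\mu=0$.

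\subsection{}
Our main result is the following.

\begin{theo}\label{main}
There are an even elliptic integrand $\Phi$ on $\R^3$, a constant $c>0$ and a complete immersion $X\colon\R^2\to\R^3$ with bounded second fundamental form such that $H_\Phi\equiv1$ and
$$\forall\varphi\in C_0^\infty(\R^2)\colon\quad \cQ(\varphi)\ge c\int\left(|\nabla\varphi|^2+\varphi^2\right)d\mu .$$
Such an immersion also exists for every elliptic integrand in a $C^4(\bS^2)$-neighbourhood of $\Phi$.
\end{theo}

\begin{coro}\label{alldim}
For every $m\ge2$, there are an even elliptic integrand $\Phi$ on $\R^{m+1}$ and a complete non-compact stable immersed hypersurface with $H_\Phi\equiv1$.
\end{coro}

\begin{rems}\leavevmode
\begin{enumerate}
\item The open set of Theorem~\ref{main} contains real analytic even integrands. For all integrands in this set, the intrinsic radius of a stable surface with $H_\Phi=1$ admits no bound, in contrast with the case of the area (\cite{MPR}).
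\item Under a pinching condition on $A$, C.~Pontuale has shown that complete non-compact stable hypersurfaces with constant $H_\Phi$ have one end when $m\le6$ (\cite{Pontuale}). Our integrand is far from pinched. We do not claim that our examples are embedded or proper.
\item For $H_\Phi=0$, non-flat stable examples in $\R^4$ are due to C.~Mooney and Y.~Yang (\cite{MY}); see \cite{CL,DHW,JS} for rigidity under pinching. Our construction also allows the value $H_\Phi=0$. A non-zero value fixes a length scale, and this demands much more. The surface that we perturb must have a curvature scale bounded above and below, and its Jacobi operator must be surjective on bounded functions, although the translations lie in its kernel.
\end{enumerate}
\end{rems}

The proof rests on a spectral inequality. We choose $\Phi$ so that $A$ is very large in four small discs of the sphere, the \emph{wells}. Outside the wells, the second variation is positive up to a boundary term. This term is absorbed on any surface on which the preimage of the wells has a suitable spectral gap, and we get the gap from non-amenable coverings. The link between amenability and the spectrum is due to H.~Kesten and R.~Brooks (\cite{Kesten,Brooks}), and it is known that an unstable surface may have a stable covering (see \cite{MPR}). The surface is obtained by gluing, in the tradition of \cite{Kapouleas,MP}, along an infinite tree. The branching of the tree dilutes the force created by the mean curvature.

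Section~2 contains the construction of the integrand and the spectral inequality. In Section~3 we build pieces with $H_\Phi=0$. Section~4 glues them together and proves the stability of the universal cover. The linearized equation is solved in Section~5, and the proofs are completed in Section~6.

\section{An integrand with four wells and a spectral inequality}
\subsection{The second variation on the Gauss sphere}
Let $A,S$ be symmetric $2\times2$ matrices with $A>0$ and $\tr(AS)=0$. The Cayley--Hamilton theorem for $AS$ gives $SAS=|\det S|\cof A$. Hence, on a surface with $H_\Phi=0$ whose Gauss map is a local diffeomorphism, we have $\cQ=E_\Phi-P_\Phi$, where
$$E_\Phi(\varphi)=\int\cof A(\nabla\varphi,\nabla\varphi)\,d\nu,\qquad P_\Phi(\varphi)=\int\tr A\ \varphi^2\,d\nu$$
are computed in the metric pulled back from $\bS^2$. These expressions are linear in $\Phi$. On $\bS^2$ they make sense for any norm $\Phi$, with $A$ a matrix-valued measure.

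Let $p_1,\dots,p_4$ be the points $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. We have $p_i\cdot p_j=-1/3$ for $i\neq j$, and $\max_i\nu\cdot p_i\ge1/3$ on $\bS^2$. Fix a smooth map $V\colon\bS^2\to\R^3$ that equals $\pm p_i$ near $\pm p_i$ and satisfies
$$0<\psi:=V\cdot\nu\le1 .$$
We use variations of the form $uV(\nu)$, whose normal speed is $\varphi=\psi u$. Since $\cof A$ is divergence free, an integration by parts gives
$$(E_\Phi-P_\Phi)(\psi u)=\fq(u):=\int\left[\ba(\nabla u,\nabla u)-Wu^2\right]d\nu,$$
with $\ba=\psi^2\cof A$ and $W=\psi\,\langle\cof A,\nabla^2\psi+\psi\,\mathrm{Id}\rangle$. We set
$$\cL u=\dive(\ba\nabla u)+Wu .$$
The functions $\ell_i=(\nu\cdot p_i)/\psi$ satisfy $\cL\ell_i=0$, and $\ell_i=1$ near $p_i$.

Near $p=\pm p_i$ we use the chart $\nu=(p+y)/|p+y|$, $y\in p^\perp$, with polar coordinates $(r,\theta)$, and we let $F(y)=\Phi(p+y)$. Where $V=p$, we have
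\begin{equation}\label{chart}
W=0,\qquad \ba(\nabla u,\nabla u)\,d\nu=\cof D^2F(\nabla_yu,\nabla_yu)\,dy .
\end{equation}
A graph $x+v(x)p$ over $p^\perp$ has $y=-\nabla v$ and $H_\Phi=\dive\left(DF(-\nabla v)\right)$.

\subsection{A smoothed octahedral energy}
\begin{lem}\label{base}
There are $\kappa\in(0,1/4)$ and $c,C>0$ such that for every small $\delta>0$ there is an even elliptic integrand $\Phi^\delta$, invariant under the rotations of the tetrahedron $p_1p_2p_3p_4$, with the following properties.
\begin{enumerate}[i)]
\item $|D^j\Phi^\delta|\le C\delta^{1-j}$ on $\bS^2$ for $j=2,3$, and $A\ge c/\delta$ on $B(\pm p_i,2\delta)$.
\item If $\ba^\delta$ and $W$ are the associated coefficients, then every $u\in H^1(\bS^2)$ satisfies
$$\int Wu^2\le(1-4\kappa)\int\ba^\delta(\nabla u,\nabla u)+C\sum_{i=1}^4\fint_{B(p_i,\delta)}u^2 .$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Psi_0(x)=\max_j|x_j|$, $\Psi_1(x)=|x|$ and $\Psi_2(x)=\sum_i|x\times p_i|$. Let $\Gamma\subset\bS^2$ be the union of the twelve edges of the spherical cube with vertices $\pm p_i$. Then
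$$E_{\Psi_0}(\varphi)=\sqrt2\int_\Gamma(\varphi')^2,\qquad P_{\Psi_0}(\varphi)=\sqrt2\int_\Gamma\varphi^2 .$$
Every edge has length $\arccos(1/3)$ and has one end among the $p_i$. The first Dirichlet--Neumann eigenvalue of such an interval is larger than $3/2$, so that
$$P_{\Psi_0}\le\tfrac23E_{\Psi_0}+C\sum\varphi(p_i)^2 .$$
Each closed face lies in an open hemisphere, hence its first Dirichlet eigenvalue is larger than $2$. By compactness of $H^1\subset L^2$, there is $\tau_1<1$ with $P_{\Psi_1}\le\tau_1E_{\Psi_1}+CP_{\Psi_0}$. Finally, the tensor $A$ of $|x\times p|$ is $e\otimes e/|\nu\times p|$, where $e=\nu\times p/|\nu\times p|$. The H\"older and Sobolev inequalities then give $P_{\Psi_2}\le C(E_{\Psi_1}+P_{\Psi_1})$. We fix $0<\eta'\ll\eta\ll1$ and obtain, for $\Psi=\Psi_0+\eta\Psi_1+\eta'\Psi_2$ and some $\tau<1$,
\begin{equation}\label{poly}
P_\Psi(\varphi)\le\tau E_\Psi(\varphi)+C\sum\varphi(p_i)^2 .
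\end{equation}

Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Let $\Phi^\delta$ be the average of the rotated copies of $\Psi$, for the probability density on $SO(3)$ proportional to $\chi(\text{angle}/\delta)$. It is smooth, it has the required symmetries and it satisfies $A\ge\eta$. The derivative bounds hold because $\Psi$ is Lipschitz. The image $p'$ of $p_i$ under the random rotation has a density that is supported in $B(p_i,\delta)$, is at most $C\delta^{-2}$, and is at least $c\delta^{-2}$ on $B(p_i,\delta/4)$. Seen from a point of $B(p_i,2\delta)$, the last disc fills a definite angle. Averaging the tensors of $\eta'|x\times p'|$ thus gives $A\ge c/\delta$ there.

Averaging \eqref{poly}, we get
$$E_{\Phi^\delta}-P_{\Phi^\delta}\ge\frac{1-\tau}{1+\tau}\left(E_{\Phi^\delta}+P_{\Phi^\delta}\right)-C\sum\fint_{B(p_i,\delta)}\varphi^2 .$$
For $\varphi=\psi u$ we have $\psi\nabla u=\nabla\varphi-\varphi\nabla\log\psi$, hence $\int\ba^\delta(\nabla u,\nabla u)\le C(E_{\Phi^\delta}+P_{\Phi^\delta})(\varphi)$. This proves ii).
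\end{proof}

\subsection{The wells}
We modify $\Phi^\delta$ in the same way near the eight points $\pm p_i$. By the symmetry of order three, the second order Taylor polynomial of $F^\delta$ at $0$ is $F^\delta(0)+\lambda_0r^2/2$, with $c/\delta\le\lambda_0\le C/\delta$. Let $r_0=\epsilon\delta$. With a radial cut-off function supported in $\{r<3r_0\}$, we replace $F^\delta$ by this polynomial on $\{r\le2r_0\}$. The Hessian changes by $O(\epsilon/\delta)$. We fix $\epsilon<1/4$, independent of $\delta$, such that the new Hessian is at least $(1-\kappa)D^2F^\delta$.

Now let $T$ be a large parameter and let $t=\log(r_0/r)$. Choose a smooth function $\beta\colon\R\to[0,\kappa]$, supported in $[0,T]$ and equal to $\kappa$ on $[1,T-1]$, whose derivatives are bounded independently of $T$. Put
$$\lambda(t)=\lambda_0\exp\int_0^t\beta,\qquad \gamma=1-\beta,\qquad \Lambda=\lambda(T)\ge\lambda_0e^{\kappa(T-2)} .$$
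On the \emph{cap} $\{r\le r_0\}$, we replace the polynomial by the radial function $F$ with the same boundary value and with $F'(r)=r\lambda(t)$. The radial and angular eigenvalues of $D^2F$ are $\gamma\lambda$ and $\lambda$.

This defines an even elliptic integrand $\Phi=\Phi_T$ with tetrahedral symmetry; it is positive because it is even and $A>0$. It does not depend on $T$ outside the caps, and the ratio of the eigenvalues of $A$ is bounded independently of $T$. By \eqref{chart}, $W$ is unchanged and $\ba\ge(1-\kappa)^2\ba^\delta$. Moreover
$$F=\mathrm{const}+\Lambda r^2/2\quad\text{for } t\ge T .$$
The \emph{wells} are the four discs $\{t>2T\}$ centred at $p_1,\dots,p_4$. Their radius is $r_*=r_0e^{-2T}$, and we denote their complement in $\bS^2$ by $\Omega$.

\begin{prop}\label{spectral}
If $\delta$ is small enough, there are $c,C>0$ such that the following holds for all large $T$. On any covering $\widehat\Omega$ of $\Omega$, every compactly supported Lipschitz function $u$ satisfies
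$$c\int_{\widehat\Omega}\left[\ba(\nabla u,\nabla u)+u^2\right]\le\int_{\widehat\Omega}\left[\ba(\nabla u,\nabla u)-Wu^2\right]+C\int_{\partial\widehat\Omega}u^2\,d\theta .$$
\end{prop}
\begin{proof}
We may take $c<1$. It is then enough to treat $\widehat\Omega=\Omega$. Indeed, the function $u_*=(\sum u^2)^{1/2}$, where the sum runs over the fibre, satisfies $\ba(\nabla u_*,\nabla u_*)\le\sum\ba(\nabla u,\nabla u)$.

Let $\cE=\int_\Omega\ba(\nabla u,\nabla u)$, and extend $u$ harmonically to the wells. The Dirichlet integral over a well is at most a universal constant times that over $\{r_*\le r\le2r_*\}$, where the weight is $\Lambda\gg\lambda_0$. Therefore, as $T\to\infty$,
$$\int_{\bS^2}\ba^\delta(\nabla u,\nabla u)\le\left((1-\kappa)^{-2}+o(1)\right)\cE .$$
Let $\bar u(r)$ be the mean of $u$ on the circle of radius $r$ around $p_i$. The Poincar\'e inequality and Lemma~\ref{base}~i) give
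$$\fint_{B(p_i,\delta)}u^2\le C\bar u(r_0)^2+C\delta\int\ba^\delta(\nabla u,\nabla u).$$
The Cauchy--Schwarz inequality gives
$$|\bar u(r_0)-\bar u(r_*)|^2\le\cE\int_0^{2T}\frac{dt}{\lambda(t)}\le\left(C\delta+\frac T\Lambda\right)\cE .$$
Here $C$ does not depend on $\delta$. As $(1-4\kappa)(1-\kappa)^{-2}\le1-2\kappa$, we deduce from Lemma~\ref{base}~ii) that
$$\int_\Omega Wu^2\le\left(1-2\kappa+C\delta+o(1)\right)\cE+C\int_{\partial\Omega}u^2\,d\theta .$$
We fix $\delta$ with $C\delta<\kappa$. The Poincar\'e inequality on $\bS^2$ and the above estimates also bound $\int_\Omega u^2$ by a multiple of $\cE+\int_{\partial\Omega}u^2d\theta$, and the result follows.
\end{proof}

From now on $\delta$ is fixed and $T$ is large. Let $\Omega'\supset\Omega$ be the complement of the four discs $\{t>T^3\}$ centred at the $p_i$.

\begin{cor}\label{positive}
There are $c,C>0$ independent of $T$ such that:
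\begin{enumerate}[i)]
\item On any finite covering of $\Omega'$, every $u\in H^1_0$ satisfies
$$\fq(u)\ge c\int\ba(\nabla u,\nabla u)+c\int_{\widehat\Omega}u^2,$$
where $\widehat\Omega$ is the preimage of $\Omega$.
\item There is a solution of $\cL h=0$ on $\Omega'$ with $1/3\le h\le C$, whose flux around each $p_i$ is at most $C$ in absolute value.
\end{enumerate}
\end{cor}
Here the flux of $u$ through a curve with unit conormal $\mathbf n$ is $\int\ba(\nabla u,\mathbf n)$.
\begin{proof}
Integrating along the radii, we bound $\int_{\partial\widehat\Omega}u^2d\theta$ by $T^3/\Lambda$ times the integral of $\ba(\nabla u,\nabla u)$ outside $\widehat\Omega$. Hence i) follows from Proposition~\ref{spectral}.

In particular $\cL$ satisfies the maximum principle on $\Omega'$, and we can solve $\cL h=0$ with $h=1$ on $\partial\Omega'$. Since $\ell_i\le1$ on $\partial\Omega'$, we get $h\ge\max_i\ell_i\ge1/3$. From $\cL(h-1)=-W$ and i), the function $h$ is bounded in $L^2(\Omega)$. By elliptic estimates it is bounded in $C^1$ outside the caps, which bounds the fluxes. Inside the caps $W=0$, and $h$ is bounded by its boundary values.
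\end{proof}

\section{Anisotropic minimal building blocks}
\subsection{Hodograph forms}
Let $\mathbf E\to\bS^2$ be the plane bundle of symmetric endomorphisms $\omega$ of $T\bS^2$ with $\langle\cof A,\omega\rangle=0$. Its non-zero elements are invertible, with distortion bounded independently of $T$. A section of $\mathbf E$ is an $\R^3$-valued one-form, and we call it a \emph{hodograph form} if it is closed. The same definition applies on a surface with a local diffeomorphism to $\bS^2$. A primitive of a nowhere vanishing hodograph form $\omega$ is an immersion with normal $\nu$ and shape operator $\omega^{-1}$, hence with $H_\Phi=0$.

Closedness is the Codazzi equation. If $z$ is an isothermal coordinate for the metric $A$, the quadratic form $\omega$ is $\mathrm{Re}(q\,dz^2)$, and the equation takes the form $\partial_{\bar z}q=\alpha_1q+\alpha_2\bar q$.

In the chart at $p=\pm p_i$, we have $\omega=dx-(y\cdot dx)p$ and $dx=B\,dy$, where $B$ is symmetric and $\langle\cof D^2F,B\rangle=0$. We identify $p^\perp$ with $\C$ and write $w$ for $y$. For $t\ge T$, a hodograph form is then given by
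$$d\bar x=q(w)\,dw,\qquad q\ \text{holomorphic}.$$
The Klein group of half-turns about the coordinate axes permutes the $p_i$ simply transitively. We use it to transport the coordinate $w$ from $p_1$ to the other $p_i$.

Let $\cK$ be the space of hodograph forms on $\bS^2\setminus\{p_1,\dots,p_4\}$ for which $q$ has at most a simple pole at each $p_i$. It is the kernel of a real linear Cauchy--Riemann operator on a line bundle of degree $-4+4=0$ over the sphere. This operator has index $2$. By the similarity principle, the zeros of a non-trivial solution are isolated and have positive order, so there are none (see \cite[Section~2.3 and Appendix~C]{MS}). Hence $\dim\cK=2$, and the residue at $p_i$ is a real linear isomorphism $\cK\to\C$.

The tetrahedral group acts on the plane $\cK$ through a cyclic or dihedral quotient, so the Klein group acts trivially. Therefore the four residues coincide. For $c\in\C$, we denote by $\omega^c$ the element of $\cK$ with residue $c$, and by $q^c$ its coefficient near $p_i$.

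\subsection{Estimates that are uniform in $T$}
We use generating pairs in the sense of L.~Bers (\cite{Bers}). For standard facts on quasiregular maps and Beltrami equations we refer to \cite{AIM}.

\begin{lem}\label{pair}
Let $\omega_1,\omega_2$ be nowhere vanishing hodograph forms such that, at each point, the norms of the forms $\cos\phi\,\omega_1+\sin\phi\,\omega_2$ are within a factor $C$ of each other. Then $f_1\omega_1+f_2\omega_2$ is closed if and only if $f=f_1+if_2$ satisfies, for a suitable orientation,
$$\bar\partial f=R\,\partial f .$$
Here $R$ is real linear, and $\|R\|$ is bounded by a constant smaller than $1$ that depends on $C$ but not on $T$.
\end{lem}
\begin{proof}
With $\Pi=\omega_1^{-1}\omega_2$, closedness reads $\nabla^\perp f_1+\Pi\nabla^\perp f_2=0$. By assumption $\Pi$ is bounded, and $|(\Pi+s)e|\ge c|e|$ for all $s\in\R$ and all vectors $e$. Thus $|\det(e,\Pi e)|\ge c|e|^2$. At each point, the admissible differentials $df$ therefore form a plane of matrices with $|\det df|\ge c'|df|^2$, and the sign of the determinant is locally constant. Such a plane is the graph of a map $R$ as in the statement.
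\end{proof}

We fix a metric $\hat g$ on $\bS^2\setminus\{p_1,\dots,p_4\}$, independent of $T$ and equal to $|dw/w|^2$ on the caps around the $p_i$. In the rest of this section, $\partial$, $\bar\partial$ and the norms of scalar one-forms refer to $\hat g$.

\begin{prop}\label{trivial}
There is a real linear trivialization $\omega\leftrightarrow g\in\C$ of $\mathbf E$ over $\bS^2\setminus\{p_1,\dots,p_4\}$ such that:
\begin{enumerate}[i)]
\item $d\bar x=g\,dw/w$ in the wells, and $e^{-CT}|g|\le|\omega|\le e^{CT}|g|$ on $\Omega$;
\item $\omega$ is closed if and only if $\bar\partial g-R\,\partial g=Zg$, where $R$ and $Z$ are real linear, vanish in the wells, and satisfy $\|R\|\le1-c$ and $\|Z\|\le Ce^{-T}$.
\end{enumerate}
The constants $c,C>0$ do not depend on $T$.
\end{prop}
\begin{proof}
We first construct a pair on the disc $\{r<2r_0\}$ around $\pm p_i$. In the polar frame we have $B=\left(\begin{smallmatrix}-\gamma\sigma&\tau\\ \tau&\sigma\end{smallmatrix}\right)$, and closedness reads
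$$r\partial_r\sigma=\partial_\theta\tau-(1+\gamma)\sigma,\qquad r\partial_r\tau=-\gamma\,\partial_\theta\sigma-2\tau .$$
Let $j=1$ at $p_i$ and $j=2$ at $-p_i$. The functions $\sigma=\alpha\cos(j\theta+\phi)$ and $\tau=s\alpha\sin(j\theta+\phi)$ solve this system provided that
$$r\alpha'=(js-1-\gamma)\alpha,\qquad rs'=j\gamma-(1-\gamma)s-js^2 .$$
We take $s=1$ for $t\ge T$, and $\alpha(r_0)=1$. The right hand side of the second equation is non-positive at $s=1$ and non-negative at $s=1-\kappa$. Hence $1-\kappa\le s\le1$ everywhere, and $\phi=0,\pi/2$ give a pair as in Lemma~\ref{pair}. For $t\ge T$, $\alpha$ is a multiple of $r^{j-2}$. So the pair has a simple pole at $p_i$ and is regular at $-p_i$.

The coefficient $f$ of a non-zero $\omega\in\cK$ in this pair is thus uniformly quasiregular (possibly constant) on the whole disc, and it has no zero. Define $|\omega|_T$ to be $|f|$ on the caps and $|\omega|$ elsewhere. We claim that
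\begin{equation}\label{harnack}
\forall\omega\in\cK\colon\quad\sup|\omega|_T\le C\inf|\omega|_T .
\end{equation}
Otherwise there is a sequence with $T\to\infty$, $\sup|\omega|_T=1$ and $\inf|\omega|_T\to0$. Along a subsequence, the maps $f$ converge locally uniformly on the discs $\{r<2r_0\}$. The forms $\omega$ converge locally uniformly outside the closed caps, where their equation is independent of $T$. By the Hurwitz theorem for quasiregular maps and by the similarity principle, each of these nine limits is either identically zero or nowhere zero. The nine domains cover $\bS^2$, and $|f|$ is comparable to $|\omega|$ on the overlaps. So all the limits are of the same kind, which is a contradiction.

Let $|c|=1$, and let $\alpha_T\in[e^{-CT},e^{CT}]$ be the value of $r\alpha(r)$ for $j=1$ and $t\ge T$. Evaluating at $p_i$ and using \eqref{harnack}, we see that $|\omega^c|_T$ is everywhere comparable to $1/\alpha_T$. Hence $e^{-CT}\le|\omega^c|\le e^{CT}$ on $\Omega$, and Lemma~\ref{pair} applies to the global pair $\omega^1,\omega^{\sqrt{-1}}$. It does so also for $\hat g$, whose distortion with respect to the round metric is bounded. Moreover $|wq^c|\le C$ for $t\ge T$. By the Schwarz lemma, the real linear map $\Theta(w)\colon c\mapsto wq^c(w)$ satisfies
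$$\|\Theta-\mathrm{Id}\|+\|d\Theta\|\le Ce^{-T}\quad\text{for }t\ge2T-1 .$$
Write a section of $\mathbf E$ as $\omega=\omega^f$, with $f$ a complex function. Let $g=f+\chi(\Theta f-f)$, where the cut-off function $\chi$ is $1$ in the wells and is supported in the discs $\{t\ge2T-1\}$ around the $p_i$. In these discs closedness means that $\Theta f$ is holomorphic. This determines the orientation and gives ii) there. Elsewhere ii) is Lemma~\ref{pair}.
\end{proof}

\subsection{The blocks}
Let $k$ be a large integer, to be fixed before $T$, and put
$$K=2k+1,\qquad M=\sqrt K/4,\qquad n=T^2,$$
where $T$ is now an integer. Constants written $C_k$ may depend on $k$, and $o(1)$ refers to $T\to\infty$ with $k$ fixed. A quantity is called \emph{moderate} if it is at most $e^{C_kT}$, and \emph{negligible} if it is at most $2^{-n}e^{C_kT}$. For instance, $\Lambda$ and each $C^l$ norm of $\Phi$ are moderate.

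Fix $i\in\{1,\dots,4\}$. Let $Y\to\bS^2$ be the cyclic covering of degree $k$ branched over two of the points $p_j$, $j\neq i$. It is a sphere with $K+1$ points over $\{p_1,\dots,p_4\}$. Choose a conformal coordinate $z$ on $Y$ in which one of the $k$ points over $p_i$ is $\infty$, and call the other $K$ points $z_1,\dots,z_K$. Let $\widehat Y$ be the compact Riemann surface of
$$\xi^{Kn}=(z-z_1)\cdots(z-z_K).$$
The function $\xi$ has $K$ simple zeros, which we call \emph{centres}, and $K$ simple poles, which we call \emph{ends}. These are exactly the points of $\widehat Y$ over $\{p_1,\dots,p_4\}$, and $\widehat Y\to\bS^2$ is unbranched elsewhere. Its local degree $d_b$ is $n$ at an end $b$, and $Kn$ or $kKn$ at a centre $b$. There are both ends and centres over $p_i$.

The preimage of $\Omega$ in $\widehat Y$ is called the \emph{core}. Its complement consists of one disc around each $b$, with coordinate $\zeta=(w/r_*)^{1/d_b}$, $|\zeta|<1$. We have $|d\log\xi|\le C_k/n$, and the preimage $Y_0$ of $\Omega$ in $Y$ has area and diameter at most $C_kT$. Hence $|\xi|=1+o(1)$ on the core. On the disc around $b$, we have
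$$\xi=(e^{\sqrt{-1}\phi_b}+o(1))\,\zeta^{\pm1}$$
for some real $\phi_b$, with the sign $+$ at a centre. Indeed, $\xi\zeta^{\mp1}$ descends to a holomorphic function on a disc of $Y$, which is nearly constant on the boundary circle.

\begin{prop}\label{twist}
There is a hodograph form on $\widehat Y$ minus the ends and centres with
$$g=\xi g_++\xi^{-1}g_- ,$$
where $g_\pm$ are smooth functions on $Y$, holomorphic outside $Y_0$, and $|g_+-1|+|g_-|\le C_k/T$.
\end{prop}
\begin{proof}
Split $R$ and $Z$ into their complex linear and antilinear parts, and use $\bar\xi=|\xi|^2\xi^{-1}$, where $|\xi|$ is a function on $Y$. Equating the coefficients of $\xi$ and of $\xi^{-1}$, we see that it is enough for $G=(g_+,g_-)$ to solve a system on $Y$ of the form
$$\bar\partial G-\mathcal R\,\partial G=\mathcal ZG .$$
Its coefficients are supported in $Y_0$, and they satisfy $\|\mathcal R\|\le(1+o(1))\|R\|\le1-c/2$ and $\|\mathcal Z\|\le C_k/n$.

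On the sphere $Y$, the operator $\bar\partial$ is onto and $\|\partial U\|_{L^2}=\|\bar\partial U\|_{L^2}$. So for a bounded $(0,1)$-form $\varpi$ supported in $Y_0$, a Neumann series gives a solution of $\bar\partial U-\mathcal R\partial U=\varpi$ that vanishes at a fixed point of $Y_0$ and satisfies
$$\|dU\|_{L^2}\le C_k\sqrt T\,\|\varpi\|_\infty .$$
By the interior $L^p$ estimate with $p>2$ close to $2$, the oscillation of $U$ on a ball of fixed small radius is bounded by $C_k\|\varpi\|_\infty$ plus $C_k$ times the $L^2$ norm of $dU$ on the double ball. We sum along chains of at most $C_kT$ balls with bounded overlap, and we use the maximum principle outside $Y_0$. This gives $\|U\|_\infty\le C_kT\|\varpi\|_\infty$. Since $T/n=1/T$, the equation for $G=(1,0)+U$ is solved by the contraction principle in $L^\infty$. Smoothness follows from elliptic regularity.
\end{proof}

This form does not vanish on the core. In the disc around $b$ we have
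$$d\bar x=d_b\,g\,d\zeta/\zeta,$$
and $g=e^{\sqrt{-1}\phi_b}\zeta^{\pm1}+o(1)$ on every fixed annulus $\{c\le|\zeta|\le1\}$. The Laurent series of $g$ has no constant term, because a generator of the local deck group over $Y$ multiplies $\xi$ by a non-trivial root of unity. Hence $x$ is single valued. If its constant Laurent coefficient is normalized to be zero, then
$$\bar x/d_b=\pm e^{\sqrt{-1}\phi_b}\zeta^{\pm1}+o(1)\quad\text{in } C^1\text{ on these annuli}.$$
The height satisfies $dv=-\mathrm{Re}(g\,dw)$. It is also single valued, and it can be normalized so that $|v|\le C|\zeta|^{n-1}$.

We now divide the hodograph form by $n\sqrt K$. Then $|x|$ is close to $4M|\zeta|$ or $4kM|\zeta|$ at a centre, and to $(4M|\zeta|)^{-1}$ at an end. So, around each $b$, the surface contains the graph of a harmonic function $v$ over $\{1/M\le|x|\le M\}$, and every $C^l$ norm of $v$ is negligible there. The core lies on the outer side of this annulus if $b$ is a centre, and on the inner side if $b$ is an end.

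Let $\rho>3$ be a constant to be chosen below, and assume $M\ge8\rho$. Let $\gamma_b$ be the circle $\{|x|=\rho\}$ if $b$ is a centre, and $\{|x|=2\}$ if $b$ is an end. The \emph{block} $\mathbf B_i$ is the compact part of $\widehat Y$ that contains the core and is bounded by the circles $\gamma_b$. Its Gauss image lies in $\Omega'$, since $t\le2T+C_kn$ on it. It contains the annuli
$$\cA_b=\{\rho\le|x|\le M\}\ \text{(centres)},\qquad\cA_b=\{1/M\le|x|\le2\}\ \text{(ends)}.$$
The \emph{collar} of $\gamma_b$ is $\{\rho\le|x|\le2\rho\}$, respectively $\{1\le|x|\le2\}$. We fix radial cut-off functions $\chi_b$, depending only on $\rho$, which equal $1$ near $\gamma_b$ and vanish outside the collar.

\section{A tree of blocks and its universal cover}
\subsection{The approximate solution}
Let $J\ge2$ be an integer, to be fixed in Section~5 independently of $k$ and $T$. Choose $\rho$ and $x_1,\dots,x_J\in\C$ such that the discs of radius $3$ around the $x_l$ are disjoint and contained in $\{|x|<\rho\}$. A \emph{junction of colour $i$} is a copy of
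$$P=\{x\colon|x|\le\rho,\ |x-x_l|\ge2\ \text{for all }l\}\subset p_i^\perp ,$$
with normal $p_i$. By a translation, its outer circle can be glued to the circle $\gamma_b$ of a centre over $p_i$, and each inner circle to the circle $\gamma_b$ of an end over $p_i$.

We start with one block, the \emph{root}. To each free boundary circle of a block we attach a new junction of the corresponding colour. To each free boundary circle of a junction of colour $i$ we attach a new copy of $\mathbf B_i$. Repeating this indefinitely, we obtain a surface $\Sigma$ without boundary whose pieces form a tree.

In each collar we replace $v$ by $(1-\chi_b)v$, and we put $v=0$ on the junctions. This gives a smooth closed $\R^3$-valued one-form of rank two on $\Sigma$. Its primitive $X_0$ is an immersion of the universal cover $\widetilde\Sigma\simeq\R^2$. The metric, the normal $\nu$ and the curvature of $X_0$ are defined on $\Sigma$. The metric is complete, because a divergent path crosses infinitely many collars.

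The closures of the components of the complement of the cores are called \emph{plates}. A plate consists of a junction and $J+1$ annuli. With the metric $|dx|^2$, it is $C_k$-bi-Lipschitz to $P$, and $|d\theta|\le C_kn\,|dx|$ along its boundary. On a plate we have $|\nabla v|\le r_*$, so that $H_\Phi=-\Lambda\Delta v$, where $\Delta=\partial_{x_1}^2+\partial_{x_2}^2$ is the flat Laplacian. Thus $H_\Phi(X_0)$ is supported in the collars and is negligible in $C^1$.

The second fundamental form of $X_0$ is moderate. This follows from Proposition~\ref{trivial}~i) on the cores, and from the formula for $d\bar x$ on the annuli. By elliptic regularity, each of its derivatives is moderate too. All the local elliptic estimates below therefore hold with moderate constants.

Let $Lu$ be the derivative of $H_\Phi$ at $X_0$ in the direction $uV(\nu)$. On the plates,
$$Lu=-\Lambda\Delta u,\qquad\psi\,d\mu=dx .$$
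In particular, $L$ is not affected by the modification of $v$. On each block we thus have $\psi\,Lu\,d\mu=-\cL u\,d\nu$, where $\cL$ and $d\nu$ are lifted by the map $\widehat Y\to\bS^2$.

\subsection{A spectral gap}
\begin{prop}\label{gap}
Let $\cQ_0$ be the quadratic form \eqref{Q} of $X_0$. For $T$ large,
$$\forall\varphi\in C_0^\infty(\widetilde\Sigma)\colon\quad\cQ_0(\varphi)\ge e^{-C_kT}\|\varphi\|_{H^1}^2 .$$
\end{prop}
\begin{proof}
No core and no plate is a disc. So their fundamental groups inject in that of $\Sigma$, and each component $\widetilde P$ of the preimage of a plate is the universal cover of this plate. It is a union of copies of a fundamental polygon, arranged as a regular tree of valence $2J\ge4$. On such a tree, the $\ell^2$ norm of a finitely supported function is bounded by a multiple of the $\ell^2$ norm of its differences (\cite{Kesten}). We apply this to the means of $u$ on the polygons. With the Poincar\'e and trace inequalities on pairs of adjacent polygons, we get
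\begin{equation}\label{nonamenable}
\int_{\widetilde P}u^2\,dx+\frac1n\int_{\partial\widetilde P}u^2\,|d\theta|\le C_k\int_{\widetilde P}|\nabla u|^2\,dx
\end{equation}
for all compactly supported $u$, without boundary condition.

Let $\varphi=\psi u$. Proposition~\ref{spectral} on the lifted cores and \eqref{nonamenable} give
$$\int_{\widetilde\Sigma}u\,Lu\,\psi\,d\mu\ge c\int_{\rm cores}\left[\ba(\nabla u,\nabla u)+u^2\right]d\nu+(\Lambda-C_kn)\int_{\rm plates}|\nabla u|^2dx .$$
Now $\Lambda$ grows exponentially in $T$, whereas $n=T^2$. By \eqref{nonamenable} and Proposition~\ref{trivial}~i), the right hand side is at least $e^{-C_kT}\|\varphi\|^2_{H^1}$. The left hand side differs from $\cQ_0(\varphi)$ only by a term containing the tangential derivative of $H_\Phi(X_0)$, which is a negligible multiple of $\|\varphi\|_{L^2}^2$.
\end{proof}

\section{A bounded right inverse for the Jacobi operator}
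Let $\cX$ be the space of functions $u$ which are of class $C^{2,1/2}$ on each block and on each junction, with uniformly bounded norms, and which become $C^{2,1/2}$ across each gluing circle after a constant is added on one side. It is a Banach space for the supremum of these norms. The jumps correspond to relative translations of the pieces. Since $L$ annihilates the constants near the gluing circles, it maps $\cX$ to $C^{1/2}(\Sigma)$.

\subsection{Estimates on a block}
The function $h$ of Corollary~\ref{positive} lifts to a positive solution of $Lh=0$ on each block $\mathbf B$. Hence the maximum principle holds on $\mathbf B$, and the Dirichlet problem is uniquely solvable.

If $u$ is harmonic on $\cA_b$, we write
$$u=\mathrm{const}+m_b(u)\log|x|+u^\perp_b ,$$
where $u_b^\perp$ has zero mean on each circle $\{|x|=\mathrm{const}\}$. The flux of $u$ through $\gamma_b$ is $\pm2\pi\Lambda\,m_b(u)$.

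\begin{lem}\label{flux}
There is a constant $C_*$, independent of $\rho$, $k$ and $T$, with the following property. For every boundary circle $\gamma_a$ of $\mathbf B$, there is a solution of $LU_a=0$ on $\mathbf B$, with moderate supremum, such that
$$m_a(U_a)=1,\qquad\sum_b|m_b(U_a)|\le C_* .$$
Moreover, the $C^2$ norm of $(U_a)^\perp_b$ on the collar of $\gamma_b$ is at most $C(\rho)\,M^{-1}\log M$.
\end{lem}
\begin{proof}
Let $u\ge0$ be the solution equal to $1$ on $\gamma_a$ and to $0$ on the other boundary circles, and let $F_b$ be its outward flux through $\gamma_b$. Suppose that $a$ lies over $p_j$. The closed hemisphere $\{\nu\cdot p_j\ge0\}$ contains no branch value other than $p_j$. Hence the component of $\{\ell_j\ge0\}\subset\mathbf B$ that contains $\gamma_a$ is an annulus $N$, bounded by $\gamma_a$ and by a $d_a$-fold covering $\gamma'$ of the equator.

By the maximum principle, $u\ge\ell_j$ on $N$. Near the equator $\cL$ does not depend on $T$, so the Harnack inequality gives $u\ge c$ on $\gamma'$. The Green formula for $u$ and $\ell_j$ on $N$ yields
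$$F_a=\int_{\gamma'}u\,\ba(\nabla\ell_j,\mathbf n)\le-c\,d_a .$$
We have $u\ge\ell_j=1$ near $\gamma_a$ and $u\ge0$ everywhere, so $\ba(\nabla u,\mathbf n)\le0$ on the whole boundary of $\mathbf B$. The Green formula for $u$ and $h$ on $\mathbf B$ then gives
$$\frac13\sum_b|F_b|\le-\int_{\partial\mathbf B}h\,\ba(\nabla u,\mathbf n)=-\int_{\gamma_a}\ba(\nabla h,\mathbf n)\le C\,d_a .$$
We set $U_a=u/m_a(u)$. As $u\le3h$, we have $|U_a|\le C\Lambda$.

Let $s$ be the logarithmic distance to $\gamma_b$ in $\cA_b$. It ranges up to $s_1\ge\log(M/\rho)$. The function $U_a-U_a|_{\gamma_b}$ has a constant sign on $\cA_b$, and its circular mean is $\pm m_b(U_a)s$. Its Fourier coefficient of order $l\ne0$ has the form $e_l\sinh(|l|s)$. Hence $|e_l|\sinh(|l|s_1)\le C_*s_1$, which gives the last assertion.
\end{proof}

We now fix $J\ge2C_*$, and then $\rho$ and the points $x_l$. In the rest of this section, $C$ is independent of $k$ and $T$.

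\begin{lem}\label{dirichlet}
Let $Lu=\Lambda f$ on $\mathbf B$, with $u=0$ on $\partial\mathbf B$.
\begin{enumerate}[i)]
\item If $|f|\le1$, then $\sup|u|$ is moderate.
\item If $f$ is supported in $\bigcup_b\cA_b$ and $|f|\le|x|^{-2}$ there, then $|u|\le C(\log M)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Corollary~\ref{positive}~i) and the Poincar\'e inequality on the annuli outside the core show that the first Dirichlet eigenvalue of $L$ is at least $e^{-C_kT}$. The area of $\mathbf B$ is moderate, so i) follows from local estimates.

For ii), let $s=\log(M/|x|)$ on the annuli $\cA_b$ of the centres, $s=\log(M|x|)$ on those of the ends, and $s=0$ elsewhere. We have $0\le s\le2\log M$. The $C^{1,1}$ function $6(\log M)^2h-s^2/2$ is non-negative. Its image under $L$ is $\Lambda|x|^{-2}$ on the annuli and $0$ elsewhere. By the maximum principle it bounds $|u|$.
\end{proof}

\subsection{Spreading the flux along the tree}
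\begin{prop}\label{inverse}
If $k$ is large enough, then for all large $T$ the operator $L\colon\cX\to C^{1/2}(\Sigma)$ has a linear right inverse with moderate norm.
\end{prop}
\begin{proof}
Given $f$ with $|f|\le1$, we construct, linearly in $f$, a solution of $Lu=\Lambda f$ with moderate supremum. It will be locally $W^{2,p}$, up to constant jumps across the gluing circles. The Schauder estimates then give the result.

For a junction $P$, let $P^+=\{|x|\le2\rho,\ |x-x_l|\ge1\}$ be its union with the adjacent collars. Solve the Dirichlet problem on each block and multiply the solution by $1-\sum\chi_b$. By Lemma~\ref{dirichlet}~i), this reduces the problem, at a moderate cost, to the case where $f$ is supported in the union of the $P^+$. We assume this from now on.

On each junction we will use a function
$$u_P=-\frac1{2\pi}\log|\cdot|*(f\mathbf 1_{P^+})+\sum_{l=1}^Jm_l\log|x-x_l| .$$
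It equals $\mathrm{const}+m_l\log|x-x_l|+O(|x-x_l|)$ near $x_l$, and $m_0\log|x|+O(1/|x|)$ near infinity, where
\begin{equation}\label{balance}
m_0=m_1+\dots+m_J-\frac1{2\pi}\int_{P^+}f .
\end{equation}
So we need one number for each gluing circle, subject to \eqref{balance} at each junction.

We choose these numbers, together with a solution $u_{\mathbf B}$ of $Lu_{\mathbf B}=0$ on each block, by moving away from the root. On the root we take $u_{\mathbf B}=0$. Once $u_{\mathbf B}$ is chosen, each boundary circle $\gamma_b$ of $\mathbf B$ receives the number $m_b(u_{\mathbf B})$. At a junction where one circle has received a number $m$, we give the other $J$ circles numbers of equal absolute value, at most $(|m|+C)/J$, so that \eqref{balance} holds. If a new block is attached along a circle $\gamma_a$ with number $m'$, we take $u_{\mathbf B}=m'U_a$. By Lemma~\ref{flux}, its other circles receive numbers of absolute value at most
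$$\frac{C_*}{J}\left(|m|+C\right)\le\frac12\left(|m|+C\right).$$
Hence all the numbers are bounded by $C$, and they depend linearly on $f$.

Let $\gamma_b$ be a circle between a block $\mathbf B$ and a junction $P$, with number $m_b$. In the centred coordinate $x$ of $\cA_b$, write
$$u_P=\mathrm{const}+m_b\log|x|+e_b ,$$
where $e_b$ is the remainder $O(|x|^{\pm1})$ above. Let $\tilde\chi_b$ be a radial cut-off function that vanishes near the circle $\{|x|=M^{\pm1}\}$ of $\cA_b$ and equals $1$ at logarithmic distance at least $\log2$ from it. We extend it by zero to the rest of $\mathbf B$. Define
$$u=u_P\ \text{on each junction},\qquad u=u_{\mathbf B}+\sum_b\left(\tilde\chi_be_b-\chi_b\,(u_{\mathbf B})_b^\perp\right)\ \text{on each block}.$$
On the block side of $\gamma_b$, the function $u$ coincides near $\gamma_b$ with $u_P$ plus a constant. So it has only constant jumps.

We have $\Lambda^{-1}Lu=f+f_1+f_2$, where $f_1$ comes from the $\chi_b$ and $f_2$ from the $\tilde\chi_b$. The term $f_1$ is supported in the collars, and $|f_1|\le CM^{-1}\log M$ by Lemma~\ref{flux}. The term $f_2$ is supported in the annuli, away from the collars, and $|f_2|\le CM^{-1}|x|^{-2}$. On each block, solve $Lu'=\Lambda f_2$ with zero boundary values. By Lemma~\ref{dirichlet}~ii), $|u'|\le CM^{-1}(\log M)^2$, and $u'$ is harmonic near the collars. Therefore
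$$\Lambda^{-1}L\Big(u-\big(1-\textstyle\sum\chi_b\big)u'\Big)=f+\mathcal Tf,$$
where $\mathcal Tf$ is supported in the union of the $P^+$ and $|\mathcal Tf|\le CM^{-1}(\log M)^2$. We fix $k$ so large that this bound is at most $1/2$, and we invert $\mathrm{Id}+\mathcal T$ by a Neumann series.
\end{proof}

\section{Proofs of the main results}
\subsection{Surfaces}
\begin{proof}[Proof of Theorem~\ref{main}]
All the parameters except $T$ are now fixed. Let $u\in\cX$. Since $V(\nu)$ is constant near the gluing circles, $dX_0+d(uV(\nu))$ extends across them to a closed one-form of class $C^{1,1/2}$ on $\Sigma$. Let $X_u$ be a primitive on $\widetilde\Sigma$.

There is $C_1$ such that, for $\|u\|_\cX\le e^{-C_1T}$, the map $X_u$ is an immersion. On this ball, the map
$$u\mapsto\cH(u)=H_\Phi(X_u)\in C^{1/2}(\Sigma)$$
has moderate first and second derivatives, because the geometry of $X_0$ and the derivatives of $\Phi$ are moderate. Its derivative at $0$ is $L$, and $\cH(0)$ is negligible.

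Let $\Phi'$ be an elliptic integrand with $\|\Phi'-\Phi\|_{C^4(\bS^2)}\le2^{-n}$, and let $\cH'(u)=H_{\Phi'}(X_u)$. On the same ball, $\cH'-\cH$ has negligible size and negligible Lipschitz constant. Let $\mathcal G$ be the right inverse given by Proposition~\ref{inverse}. For $T$ large, the map
$$f\mapsto f+2^{-n}-\cH'(\mathcal Gf)$$
is a contraction of a ball of negligible radius in $C^{1/2}(\Sigma)$. Its fixed point gives a negligible $u\in\cX$ with
$$H_{\Phi'}(X_u)\equiv2^{-n}.$$
The immersion $X_u$ is smooth by elliptic regularity. Its metric, normal and shape operator differ from those of $X_0$ by uniformly negligible amounts. Hence it is complete and has bounded second fundamental form. For the same reason, its second variation differs from $\cQ_0(\varphi)$ by at most a negligible multiple of $\|\varphi\|^2_{H^1}$. By Proposition~\ref{gap}, it is coercive when $T$ is large. The immersion $2^{-n}X_u$ has all the required properties.
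\end{proof}

\subsection{Higher dimensions}
\begin{proof}[Proof of Corollary~\ref{alldim}]
Let $m\ge3$, and let $\Phi$ and $X$ be as in Theorem~\ref{main}. On $\R^3\times\R^{m-2}$, consider
$$\Phi_1(x,z)=\left(\Phi(x)^2+|z|^2\right)^{1/2},\qquad\Phi_2(x,z)=\left(\epsilon|x|^2+4|z|^2\right)^{1/2},$$
with $\epsilon>0$ so small that $\Phi_2\le\Phi_1/2$ on $\{z=0\}$. The function $\Phi_1$ is smooth and elliptic where $x\neq0$, and $\Phi_2=2\Phi_1$ on $\{x=0\}$. Let $\phi$ be a smooth convex function equal to $\max\{1,s\}$ for $s\notin[2/3,3/2]$, and put
$$\widehat\Phi=\Phi_1\,\phi(\Phi_2/\Phi_1).$$
The function $(s_1,s_2)\mapsto s_1\phi(s_2/s_1)$ is convex, and its partial derivatives are non-negative and never both zero. Moreover $\widehat\Phi=\Phi_2$ near $\{x=0\}$. Hence $\widehat\Phi$ is an even elliptic integrand, and it equals $\Phi_1$ near $\{z=0\}$.

Along the cylinder $X\times\mathrm{Id}_{\R^{m-2}}$, the shape operator is $S\oplus0$ and $A_{\widehat\Phi}=A_\Phi\oplus\Phi^{-1}\mathrm{Id}$. Therefore $H_{\widehat\Phi}\equiv1$, and the second variation of the cylinder at $\varphi$ is at least $\int\cQ(\varphi(\cdot,z))\,dz\ge0$.
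\end{proof}

\end{document}
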